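# A Short Proof of an Achievable Rate Region for Interference Channels with Degraded Message Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an interference channel with degraded message sets (IC-DMS), two sender–receiver pairs share a channel and the second sender knows both messages in advance. We give a short, self-contained proof of the achievable rate region of Jiang and Xin for this channel, in a corrected and enlarged form. The correction is unavoidable: their 2007 statement omits one inequality, and we show that it is false without it. Our proof uses a random hash of one auxiliary sequence as the time-sharing variable. Each receiver then has a single type of error event, and the region follows from the chain rule. Rate splitting, simultaneous decoding, typical sets and Fourier–Motzkin elimination are not used.

## I. Introduction

The IC-DMS, also called the cognitive interference channel, is a two-user interference channel in which sender 2 is told the message of sender 1 before transmission. Its first achievable region is due to Devroye, Mitran and Tarokh [2]. In the scheme of [3], [4], receiver 1 treats interference as noise, while sender 2 cooperates with sender 1 and protects its own message by Gel'fand–Pinsker coding [5].

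Jiang and Xin [1] improved this scheme by splitting the second message and letting receiver 1 decode one part. The proof of their main result [1, Theorem 1] bounds two covering events and five packing events, and then eliminates the auxiliary rates. Marić, Goldsmith, Kramer and Shamai [6] refined the binning and the error analysis, and Rini, Tuninetti and Devroye [7] unified the known regions. Both proofs retain rate splitting and simultaneous decoding.

Several later techniques shorten arguments of this kind.

- Yassaee, Aref and Gohari [8] use bin indices of the auxiliary sequences as shared randomness. Their method needs a total variation approximation, Slepian–Wolf decoding and an elimination of the bin rates.
- Muramatsu [9] uses hash functions to remove rate splitting from the Han–Kobayashi region. He keeps one hash rate per auxiliary variable and one constraint per subset of decoded variables.
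- Li and Anantharam [11], building on [10], replace covering and packing by Poisson matching. Liu and Li [12] extend this to general networks, with a further lemma to handle simultaneous and non-unique decoding.

In this paper we show that the multi-user decoding step can be removed altogether for the region of [1]. The unsplit scheme of [3], [4] already achieves it, provided that the time-sharing variable contains one hash value of an explicitly given rate. We borrow the shared hash value from [8], [9] and the exponential codebook from [10]–[12]. The four inequalities we prove appear, for constant time sharing, in the Gaussian section of [6]. Our contribution is the reduction to the unsplit scheme. The resulting proof rests on Markov's inequality, Bayes' rule and the weak law of large numbers, and it quotes no coding theorem.

We also show that **[1, Theorem 1] is false as printed**, because a bound on $R_1$ is lost in its elimination step. We restore this bound in a weaker form than the argument of [1] requires. Our theorem therefore covers every rate pair for which that argument supplies a code. All statements about [1] refer to its arXiv text of April 2007.

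Section II fixes the model, and Section III contains the theorem and its proof. Section IV deduces the corrected statement of [1] and gives the counterexample.

*Notations:* Logarithms are to base 2, and $x^+=\max\{x,0\}$. Bold letters denote blocks of length $n$, and $p$ applied to blocks denotes the product distribution. An $\mathrm{Exp}(1)$ variable is exponential with mean one. A positive number divided by zero is $+\infty$.

## II. The Channel Model

A discrete memoryless IC-DMS has finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y_1,\mathcal Y_2$ and a transition law $p(y_1,y_2|x_1,x_2)$, applied independently at each channel use. The messages $m_i\in\{1,\dots,M_i\}$, $i=1,2$, are independent and uniform.

*Definition 1:* An $(M_1,M_2,n)$ code consists of codewords $\mathbf x_1(m_1)\in\mathcal X_1^n$ and $\mathbf x_2(m_1,m_2)\in\mathcal X_2^n$, together with decoders $g_i:\mathcal Y_i^n\to\{1,\dots,M_i\}$. We write $P_{e,i}$ for the average probability that $g_i(\mathbf Y_i)\ne m_i$.

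*Definition 2:* A non-negative pair $(R_1,R_2)$ is achievable if there are $(\lceil 2^{nR_1}\rceil,\lceil 2^{nR_2}\rceil,n)$ codes with $P_{e,1}+P_{e,2}\to0$ as $n\to\infty$. As usual, the capacity region $\mathcal C$ is the closure of the set of achievable pairs.

## III. The Achievable Rate Region and Its Proof

Let $Q,W,U,V$ be auxiliary random variables on arbitrary finite sets, and let $\mathcal P^\circ$ be the family of distributions

$$p(q)\,p(w,x_1|q)\,p(u,v,x_2|w,q)\,p(y_1,y_2|x_1,x_2).\tag{1}$$

For $p\in\mathcal P^\circ$, let $\mathcal R^\circ(p)$ consist of the non-negative pairs with

$$R_1\le I(W;Y_1U|Q),\tag{2}$$

$$R_1\le I(UW;Y_1|Q),\tag{3}$$

$$R_2\le I(UV;Y_2|Q)-I(UV;W|Q),\tag{4}$$

$$R_1+R_2\le I(UW;Y_1|Q)+I(V;Y_2|UQ)-I(V;W|UQ).\tag{5}$$

**Theorem 1:** $\mathcal R^\circ(p)\subseteq\mathcal C$ for every $p\in\mathcal P^\circ$.

*Proof:* We begin with two elementary lemmas. The first is a form of the collision estimate familiar from random binning and privacy amplification.

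**Lemma 1:** Let $(\mathbf U,\mathbf Z)$ consist of $n$ independent copies of a finite-valued pair $(U,Z)$. Let $r\ge0$ and $L=\lceil2^{nr}\rceil$. Let $F:\mathcal U^n\to\{1,\dots,L\}$ be a uniformly random function, independent of $(\mathbf U,\mathbf Z)$. Put $K=F(\mathbf U)$ and

$$\pi_Z:=P(K|\mathbf Z,F)=\sum_{\mathbf u:\,F(\mathbf u)=K}p(\mathbf u|\mathbf Z).$$

Then $-\frac1n\log\pi_Z\to\min\{r,H(U|Z)\}$ in probability.

*Proof of Lemma 1:* Let $\theta=p(\mathbf U|\mathbf Z)$, which is one term of the sum. Given $(\mathbf U,\mathbf Z)$, every other term is present with probability $1/L$, so $\mathbb E[\pi_Z|\mathbf U,\mathbf Z]\le\theta+1/L$. Also, $\mathbb E[1/\pi_Z|\mathbf Z,F]$ equals the number of values of $K$ with positive conditional probability, which is at most $L$. By Markov's inequality, with probability at least $1-2/n$,

$$\max\{\theta,\,1/(nL)\}\le\pi_Z\le n(\theta+1/L).$$

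Finally, $\frac1n\log L\to r$, and $-\frac1n\log\theta\to H(U|Z)$ in probability by the law of large numbers. ∎

The second lemma is the classical property of exponential variables on which [10]–[12] are based.

**Lemma 2:** Let $\mu$ be a distribution on a finite set, and let the variables $E(s)$ be independent $\mathrm{Exp}(1)$. Then $\tau=\min_sE(s)/\mu(s)$ is $\mathrm{Exp}(1)$, the minimizer has law $\mu$, and the two are independent.

*Proof of Lemma 2:* For $x\ge0$, the probability that the minimizer is $s$ and $\tau>x$ equals

$$\int_x^\infty\mu(s)e^{-\mu(s)z}\prod_{s'\ne s}e^{-\mu(s')z}\,dz=\mu(s)e^{-x}.\qquad∎$$

Now fix $p\in\mathcal P^\circ$ and $(R_1,R_2)\in\mathcal R^\circ(p)$. Write $S=(U,V)$ and

$$a=I(W;Y_1|Q)-H(U|WY_1Q),\qquad b=H(S|WQ)-H(S|Y_2Q).$$

By the chain rule, the right-hand sides of (2)–(5) are, in order,

$$a+H(U|Y_1Q),\qquad a+H(U|WQ),\qquad b,\qquad a+b+H(U|Y_2Q).$$

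Choose the hash rate $r=(R_1-a)^+$. Then (2) and (3) give

$$r\le H(U|Y_1Q),\qquad r\le H(U|WQ)\le H(U|Q).\tag{6}$$

Moreover,

$$R_2+r\le b+\min\{r,H(U|Y_2Q)\}.\tag{7}$$

Indeed, (7) is (4) when $r=0$, and it is (4) together with (5) when $r>0$.

Fix $\delta>0$ and let $M_i=\lceil2^{n(R_i-\delta)}\rceil$.

### A. Generation of the Codebook

Take $n$ independent copies of the variables in (1), and an independent function $F$ as in Lemma 1. Set $K=F(\mathbf U)$ and

$$T=(\mathbf Q,F,K).$$

Let $P$ denote the joint law of all these variables. Since $T$ is a function of $(\mathbf Q,\mathbf U,F)$ and contains $\mathbf Q$, this law factors as

$$P(t)\,P(\mathbf w|t)\,P(\mathbf s|\mathbf w,t)\,p(\mathbf x_1|\mathbf w,\mathbf q)\,p(\mathbf x_2|\mathbf s,\mathbf w,\mathbf q)\,p(\mathbf y_1,\mathbf y_2|\mathbf x_1,\mathbf x_2).\tag{8}$$

To build the code, draw $T$ from its marginal $P(t)$. Independently, draw two tables $E_1(m_1,\mathbf w)$ and $E_2(m_2,\mathbf s)$ of independent $\mathrm{Exp}(1)$ variables. Their rows are indexed by messages, and their columns by $\mathcal W^n$ and $(\mathcal U\times\mathcal V)^n$ respectively. Define

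$$\mathbf w(m_1)=\arg\min_{\mathbf w}\frac{E_1(m_1,\mathbf w)}{P(\mathbf w|T)},\qquad
\mathbf s(m_1,m_2)=\arg\min_{\mathbf s}\frac{E_2(m_2,\mathbf s)}{P(\mathbf s|\mathbf w(m_1),T)}.\tag{9}$$

With fresh randomness, draw $\mathbf x_1(m_1)$ from $p(\mathbf x_1|\mathbf w(m_1),\mathbf Q)$, and draw $\mathbf x_2(m_1,m_2)$ from $p(\mathbf x_2|\mathbf s(m_1,m_2),\mathbf w(m_1),\mathbf Q)$. The codebook comprises $T$, the two tables and these words.

### B. Encoding and Decoding

The senders transmit $\mathbf x_1(m_1)$ and $\mathbf x_2(m_1,m_2)$. Receiver $i$ outputs a message $m$ of smallest score $D_i(m)$, where

$$D_1(m)=\min_{\mathbf w}\frac{E_1(m,\mathbf w)}{P(\mathbf w|\mathbf Y_1,T)},\qquad
D_2(m)=\min_{\mathbf s}\frac{E_2(m,\mathbf s)}{P(\mathbf s|\mathbf Y_2,T)}.$$

On an output of conditional probability zero, the decision is arbitrary.

### C. Analysis of the Probability of Error

Fix the transmitted pair $(m_1,m_2)$, and let $\tau_1,\tau_2$ be the two minima in (9). Let $\Omega=(T,\mathbf W,\mathbf S,\mathbf X_1,\mathbf X_2,\mathbf Y_1,\mathbf Y_2)$ collect $T$, the words selected for this pair, and the channel outputs.

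Apply Lemma 2 first given $T$, and then given $(T,E_1)$. It shows that $\Omega$ has exactly the law (8), and that $\tau_1,\tau_2$ are $\mathrm{Exp}(1)$ and independent of $\Omega$.

Evaluating the score of the true message at the selected word gives $D_i(m_i)\le\tau_i/\Lambda_i$, where

$$\Lambda_1=\frac{P(\mathbf W|\mathbf Y_1,T)}{P(\mathbf W|T)},\qquad
\Lambda_2=\frac{P(\mathbf S|\mathbf Y_2,T)}{P(\mathbf S|\mathbf W,T)}.$$

For $m\ne m_i$, the row $E_i(m,\cdot)$ plays no part in producing $(\Omega,\tau_i)$. By Lemma 2, the score $D_i(m)$ is therefore $\mathrm{Exp}(1)$ given $(\Omega,\tau_i)$. It is at most $\tau_i/\Lambda_i$ with conditional probability $1-e^{-\tau_i/\Lambda_i}\le\tau_i/\Lambda_i$. A union bound over $m\neq m_i$ and $\mathbb E[\tau_i|\Omega]=1$ yield

$$\mathbb E[P_{e,i}]\le\mathbb E\big[\min\{1,(M_i-1)/\Lambda_i\}\big].\tag{10}$$

It remains to find the exponents of $\Lambda_1$ and $\Lambda_2$ under $P$. Let $A$ and $Z$ be tuples of the variables in (1), with $Z$ containing $Q$. Since $F$ is independent of the blocks, Bayes' rule gives

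$$P(\mathbf A|\mathbf Z,T)=p(\mathbf A|\mathbf Z)\,\frac{\pi_{AZ}}{\pi_Z}.$$

Here $\pi_{AZ}=1$ if $A$ contains $U$. Hence

$$\Lambda_1=\frac{p(\mathbf W|\mathbf Y_1,\mathbf Q)}{p(\mathbf W|\mathbf Q)}\cdot\frac{\pi_{WY_1Q}\,\pi_Q}{\pi_{Y_1Q}\,\pi_{WQ}},\qquad
\Lambda_2=\frac{p(\mathbf S|\mathbf Y_2,\mathbf Q)}{p(\mathbf S|\mathbf W,\mathbf Q)}\cdot\frac{\pi_{WQ}}{\pi_{Y_2Q}}.$$

By (6), the limit in Lemma 1 equals $r$ for each of $\pi_Q$, $\pi_{WQ}$ and $\pi_{Y_1Q}$. Lemma 1 and the law of large numbers thus give, in probability,

$$\tfrac1n\log\Lambda_1\to I(W;Y_1|Q)+r-\min\{r,H(U|WY_1Q)\}\ \ge\ a+r\ \ge\ R_1,\tag{11}$$

$$\tfrac1n\log\Lambda_2\to b-r+\min\{r,H(U|Y_2Q)\}\ \ge\ R_2,\tag{12}$$

where the last inequality is (7).

Since $M_i-1<2^{n(R_i-\delta)}$, the ratio $(M_i-1)/\Lambda_i$ tends to zero in probability. By bounded convergence, the right-hand side of (10) tends to zero. For each $n$, choose a codebook for which $P_{e,1}+P_{e,2}$ is at most its mean. This shows that $((R_1-\delta)^+,(R_2-\delta)^+)$ is achievable, and letting $\delta\to0$ proves Theorem 1. ∎

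*Remark 1:* For $r=0$, the code is the scheme of [3], [4] with $S$ as its Gel'fand–Pinsker variable. A positive $r$ confines $\mathbf U$ to one bin known to everyone, which makes the interference more predictable. By (11) and (12), receiver 1 gains $(r-H(U|WY_1Q))^+$ and receiver 2 loses $(r-H(U|Y_2Q))^+$. This trade-off replaces rate splitting. The minimum in Lemma 1 replaces the enumeration of error events in simultaneous decoding.

## IV. Relation to the Region of Jiang and Xin

### A. The Corrected Statement

The family $\mathcal P$ of [1] consists of the distributions

$$p(q)\,p(w,x_1|q)\,p(u,\tilde u|w,q)\,p(v,\tilde v|w,q)\,p(x_2|\tilde u,\tilde v,w,q)\,p(y_1,y_2|x_1,x_2).$$

Write $\alpha=I(U;W|Q)$ and $\beta=I(V;W|Q)$. The region $\mathcal R(p)$ of [1] consists of the non-negative pairs with

$$R_1\le I(W;Y_1U|Q),\tag{13}$$

$$R_2\le I(UV;Y_2|Q)-\alpha-\beta,\tag{14}$$

$$R_1+R_2\le I(UW;Y_1|Q)+I(V;Y_2U|Q)-\alpha-\beta,\tag{15}$$

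subject to the side conditions

$$\alpha\le I(UW;Y_1|Q),\quad \alpha\le I(U;Y_2V|Q),\quad \beta\le I(V;Y_2U|Q),\quad \alpha+\beta\le I(UV;Y_2|Q).\tag{16}$$

Theorem 1 of [1] asserts that $\mathcal R(p)\subseteq\mathcal C$ for all $p\in\mathcal P$.

**Corollary 1:** Let $p\in\mathcal P$. Every pair in $\mathcal R(p)$ with $R_1\le I(UW;Y_1|Q)$ belongs to $\mathcal C$. In particular, all of $\mathcal R(p)$ lies in $\mathcal C$ whenever $I(U;W|Q)\le I(U;Y_1|Q)$.

*Proof:* Summing out $\tilde u$ and $\tilde v$ gives a distribution of the form (1) in which $U$ and $V$ are independent given $(W,Q)$. Therefore

$$\beta=I(V;UW|Q)=I(U;V|Q)+I(V;W|UQ).$$

It follows that the right-hand side of (4) exceeds that of (14) by $I(U;V|Q)\ge0$, and the right-hand side of (5) exceeds that of (15) by $\alpha\ge0$. Inequality (2) is (13), and (3) is assumed, so Theorem 1 applies. For the last claim, (13) implies (3) because

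$$I(UW;Y_1|Q)-I(W;Y_1U|Q)=I(U;Y_1|Q)-I(U;W|Q).\qquad∎$$

*Remark 2:* The analysis of receiver 1 in [1] requires $R_1+R_{21}+\alpha\le I(UW;Y_1|Q)$, where $R_{21}\ge0$ is the rate of the common part of the second message. This forces $R_1\le I(UW;Y_1|Q)-\alpha$, but only its consequence for $R_1=0$ is retained in (16). The condition in Corollary 1 is weaker than this lost inequality, so it excludes no pair reached by the argument of [1]. The side conditions (16) are not needed in our proof.

*Remark 3:* In the subregions of [1, Section IV], $U$ is independent of $(V,W)$ given $Q$. Then (2) implies (3), and (2), (4), (5) become the three rate bounds of [1, Theorem 2]. Those subregions are therefore achievable without correction.

### B. Necessity of the Correction

**Theorem 2:** There are a channel and a distribution $p\in\mathcal P$ for which $\mathcal R(p)\not\subseteq\mathcal C$. For this choice, a pair in $\mathcal R(p)$ belongs to $\mathcal C$ if and only if $R_1\le I(UW;Y_1|Q)$.

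*Proof:* Take two noiseless links, $Y_1=X_1\in\{0,1\}^2$ and $Y_2=X_2\in\{0,1\}^4$. Let $Q$ be constant, and let $X_1,U,V$ be independent and uniform on $\{0,1\}^2$. With $U_1$ denoting the first bit of $U$, set

$$W=(X_1,U_1),\qquad\tilde U=U,\qquad\tilde V=V,\qquad X_2=(\tilde U,\tilde V).$$

Here $X_1$ is a function of $W$, and $V$ is independent of $(U,W)$, so $p\in\mathcal P$. Counting bits gives $\alpha=1$, $\beta=0$ and

$$I(W;Y_1U)=3,\qquad I(UV;Y_2)=4,\qquad I(UW;Y_1)=I(U;Y_2V)=I(V;Y_2U)=2.$$

All four conditions in (16) hold strictly, and each right-hand side in (13)–(15) equals $3$. Thus $(3,0)\in\mathcal R(p)$.

However, decoder 1 can output at most $4^n$ different messages, so $P_{e,1}\ge1-4^n/M_1$. Every pair in $\mathcal C$ therefore satisfies $R_1\le2=I(UW;Y_1)$, and $(3,0)\notin\mathcal C$. Conversely, the pairs in $\mathcal R(p)$ with $R_1\le2$ lie in $\mathcal C$ by Corollary 1. ∎

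## V. Conclusions

The region stated in [1] requires an additional bound on $R_1$. The bound $R_1\le I(UW;Y_1|Q)$ always suffices, and it is exact in the example of Theorem 2. The corrected region, and the larger region (2)–(5), are achieved by a single-user code for receiver 1 and a Gel'fand–Pinsker code for receiver 2, both conditioned on one shared hash value. The whole analysis consists of one hashing estimate and one error bound that serves both receivers.
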